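\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\QED}{\mbox{\rule[-1.5pt]{6pt}{10pt}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A reverse Faber--Krahn inequality for the Schr\"odinger operator
with a $\delta$-interaction on a closed surface and for potential wells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent MSC numbers: 35P15, 35J10, 81Q10 \\
KEYWORDS: Schr\"odinger operators, singular interaction, potential well,
ground state, isoperimetric inequality
\vspace{5mm}

\noindent {\small {\bf Abstract.} Let $\Omega\subset\R^3$ be a bounded
Lipschitz domain with boundary $\Sigma$ and lowest Dirichlet eigenvalue
$\lambda$. We prove that for all $V,\beta\ge0$ the bottom of the spectrum
of $-\Delta-V\one_\Omega-\beta\delta(\cdot-\Sigma)$ in $L^2(\R^3)$ does
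not exceed its value for the ball with the same $\lambda$. If this ball
binds or is critical, it is the only maximizer. In particular, the
critical coupling of a $\delta$-interaction on $\Sigma$ is at most
$\sqrt\lambda/\pi$, and the critical depth of the square well of shape
$\Omega$ is at most $\lambda/4$. A companion result holds for wells of an
arbitrary profile: among those of a given depth and binding energy, the
spherical square well is the first to lose its bound state when the
coupling is weakened.}
\end{quote}
\bigskip


\section{Introduction}

Schr\"odinger operators with an attractive $\delta$-interaction on a
surface model thin films and shells from which a particle can tunnel; see
\cite{BEKS, Ex}. A central question about them is how the discrete
spectrum depends on the shape of the support. For small changes of the
support there are precise answers. Exner and Yoshitomi \cite{EY}, for
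instance, computed the eigenvalue shift caused by puncturing a compact
surface, provided the coupling is strong enough to bind. The basic global
result is two-dimensional: by a theorem of Exner, Harrell and Loss
\cite{EHL}, the circle has the highest ground-state energy among loops of
a given length. Exner and Fraas \cite{EF} asked for its counterpart in
three dimensions and studied the problem at the binding threshold. They
found that at fixed area the sphere is extremal under small radial
deformations but not globally, because a long thin surface does not bind
at all. They also bounded the critical coupling by the ratio of capacity
to area.

Here we give a three-dimensional counterpart which is global and holds at
every coupling. The quantity we fix is the lowest Dirichlet eigenvalue of
the enclosed domain, that is, the energy the particle would have if the
surface were impenetrable. The domain may in addition carry a potential
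well. As far as we know, the inequality is new even for the ordinary
square well with no $\delta$-interaction.

In words, among all traps with the same hard-wall energy the spherical one
is the weakest. The exact statement is Theorem~\ref{main}, which is proved
in Section~3. In Section~4 the same method yields a sharp monotonicity law
for the ground-state energy of any bounded attractive potential of compact
support in $\R^3$, and with it a sharp lower bound on tunnelling.


\section{The main result}

We work under the following hypotheses.
\begin{description}
\item{(H.1)} $\Omega\subset\R^3$ is a bounded connected open set with
Lipschitz boundary $\Sigma$.
\item{(H.2)} $V\ge0$ and $\beta\ge0$ are constants.
\end{description}
The quadratic form
$$ q[v]:=\int_{\R^3}|\nabla v|^2\,dx-V\int_\Omega|v|^2\,dx
-\beta\int_\Sigma|v|^2\,dS\,,\qquad v\in H^1(\R^3)\,, $$
is closed and bounded from below. The associated operator $H_\Omega$ has
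essential spectrum $[0,\infty)$, cf.~\cite{BEKS}, and we put
$E(\Omega):=\inf\sigma(H_\Omega)\le0$. Let $\lambda(\Omega)$ be the lowest
eigenvalue of the Dirichlet Laplacian in $\Omega$. We write
$$ k:=\sqrt{\lambda(\Omega)}\,,\qquad R:=\pi/k\,, $$
and denote by $B$ a ball of radius $R$, so that
$\lambda(B)=\lambda(\Omega)$.

The number $E(B)$ is found by separation of variables. For $a\in\R$ let
$y_a$ be the solution of $y''=ay$ with $y(0)=0$, $y'(0)=1$, and consider
the condition
\begin{description}
\item{(H.3)} There is a $\kappa\ge0$ such that $a:=\kappa^2-V>-k^2$ and
$\:\kappa+y_a'(R)/y_a(R)=\beta$.
\end{description}
If (H.3) holds, then $E(B)=-\kappa^2$; for $\kappa>0$ the ball binds, and
for $\kappa=0$ it is critical. If (H.3) fails, then $E(B)=0$.

\begin{theorem} \label{main}
Under the hypotheses (H.1) and (H.2) we have
$$ E(\Omega)\le E(B)\,. $$
If (H.3) also holds and $\Omega$ is not a ball, the inequality is strict.
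\end{theorem}

For the pure $\delta$-interaction, $V=0$, condition (H.3) means
$\beta\ge1/R$, and the theorem gives $E(\Omega)\le-\kappa^2$, where
$\kappa$ is the largest root of $2\kappa=\beta(1-e^{-2\kappa R})$. Let
$\beta^*$ be the critical coupling, above which a bound state exists.
Similarly, let $V^*$ be the critical depth of the square well obtained for
$\beta=0$. Taking $\kappa=0$ in the theorem we get
\begin{equation} \label{crit}
\beta^*\le\frac{\sqrt{\lambda(\Omega)}}{\pi}\,,\qquad
V^*\le\frac{\lambda(\Omega)}{4}\,,
\end{equation}
with equality in either case only for a ball. The first bound gives a
criterion for the binding hypothesis $\beta>\beta^*$ of \cite{EY}. By the
Birman--Schwinger principle, (\ref{crit}) says that the kernel
$(4\pi|x-x'|)^{-1}$ defines operators of norm at least
$\pi/\sqrt{\lambda(\Omega)}$ on $L^2(\Sigma)$ and at least
$4/\lambda(\Omega)$ on $L^2(\Omega)$.

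Symmetrization leads in the opposite direction. For $\beta=0$ it gives the
Faber--Krahn bound $E(\Omega^*)\le E(\Omega)$, where $\Omega^*$ is the
ball of the same volume as $\Omega$. An upper bound requires a trial
function, and ours is
$$ \Psi=\big(|\nabla u|+\varphi^2\big)^{1/2}\,. $$
Here $\varphi$ is the Dirichlet ground state of $\Omega$ extended by zero,
and $u$ solves a nonlinear elliptic equation in $\R^3$ whose right-hand
side depends on $\varphi$ and $|\nabla u|$.

Several ingredients have a history. Comparison with the ball having the
same Dirichlet eigenvalue was used by Chiti \cite{Ch} and by Ashbaugh and
Benguria \cite{AB}. Stein and Weiss \cite{SW} showed that
$|\nabla u|^{1/2}$ is subharmonic if $u$ is harmonic in three dimensions.
Bochner's formula was applied to equations of the form
$\Delta u+f|\nabla u|=0$ by Hirsch, Kazaras and Khuri \cite{HKK}, and
these authors with Zhang \cite{HKKZ} derived spectral band-width
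inequalities in this way. The Riccati-type conditions imposed there on $f$
are those of Gromov's $\mu$-bubbles \cite{Gr}. The new point below is that
$f$ is a function of $\varphi^2/|\nabla u|$ rather than of a distance, so
that $|\nabla u|$ and $\varphi^2$ combine into a single subsolution.


\section{Proof of Theorem~\ref{main}}

If (H.3) fails there is nothing to prove. It is therefore enough to assume
(H.3) together with
\begin{equation} \label{pos}
q[v]+\kappa^2\|v\|^2_{L^2(\R^3)}\ge0\qquad\mbox{for all }v\in H^1(\R^3)\,,
\end{equation}
and to deduce that $\Omega$ is a ball.

All functions are real, differential inequalities are understood weakly,
and $C,c$ denote positive constants independent of the parameter
$\epsilon$ introduced below. We use the strong minimum principle
\cite[Thm~8.19]{GT} in the following form. Let a continuous function
$z\in H^1_{\rm loc}$ have a local minimum at $x_0$. If $-\Delta z\ge0$
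near $x_0$, or if $z(x_0)=0$ and $-\Delta z+\kappa^2z\ge0$ near $x_0$,
then $z$ is constant near $x_0$.

\medskip
\noindent{\sl Step 1: a positive solution.} Let $\mathcal D$ be the
completion of $C_0^\infty(\R^3)$ in the norm
$(\|\nabla v\|^2+\kappa^2\|v\|^2)^{1/2}$. Let $t\ge0$ be the infimum of
the left-hand side of (\ref{pos}) over $v\in\mathcal D$ with
$\|v\|_{L^2(\Omega)}=1$. We have
$\beta\|v\|^2_{L^2(\Sigma)}\le\frac12\|\nabla v\|^2
+C\|v\|^2_{L^2(\Omega)}$, and the restriction maps from $\mathcal D$ to
$L^2(\Omega)$ and $L^2(\Sigma)$ are compact. Hence there is a minimizer
$h\ge0$. It satisfies
\begin{equation} \label{h}
-\Delta h+\kappa^2h=(V+t)\one_\Omega h+\beta h\,\delta_\Sigma\,,
\end{equation}
so it is the convolution of the right-hand side with
$e^{-\kappa|x|}/(4\pi|x|)$. Since $h\in L^6(\Omega)$ and
$h|_\Sigma\in L^4(\Sigma)$, it follows that $h$ is continuous, strictly
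positive, and tends to zero at infinity. In $\Omega$ it is real-analytic.

\medskip
\noindent{\sl Step 2: a function read off from the ball.} For
$0<r\le R$ put
$$ y:=y_a\,,\quad s:=\frac{\sin kr}{k}\,,\quad
W:=y^2-s^2\,,\quad \omega:=sy'-s'y\,, $$
and let $\Lambda:=a+k^2>0$. We have $y>0$ and $\omega'=\Lambda sy$, so
$\omega>0$. Since $(s/y)'=-\omega/y^2$, the ratio $s/y$ decreases from one
to zero. Thus $W>0$, and $\tau_0:=\operatorname{artanh}(s/y)$ is a
diffeomorphism of $(0,R]$ onto $[0,\infty)$ with
$$ \tau_0'=-\omega/W\,,\qquad \cosh^2\tau_0=y^2/W\,,\qquad
\sinh^2\tau_0=s^2/W\,. $$
We define a smooth function $M_0$ on $[0,\infty)$ by
\begin{equation} \label{M0}
M_0(\tau_0(r)):=\frac{yy'-ss'}{W}\,.
\end{equation}
Because $y'^2-ay^2=s'^2+k^2s^2=1$, we have
$$ (yy'-ss')^2-\omega^2=W(y'^2-s'^2)=W(ay^2+k^2s^2)\,. $$
The $r$-derivative of (\ref{M0}) is therefore
$2(ay^2+k^2s^2)/W-2M_0^2=-2\omega^2/W^2$. Consequently,
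\begin{equation} \label{ode}
M_0'(\tau_0)=\frac{2\omega}{W}>0\,,\qquad
M_0^2-\tfrac14M_0'^2=a\cosh^2\tau+k^2\sinh^2\tau\,,
\end{equation}
and $M_0(0)=\beta-\kappa$ by (H.3). As $r\to0$ we have
$W\sim\Lambda r^4/3$, $W'\sim4\Lambda r^3/3$ and
$\omega\sim\Lambda r^3/3$. Hence
\begin{equation} \label{asy}
M_0(\tau)\sim M_0'(\tau)\sim2\sqrt{\Lambda/3}\,\cosh\tau
\qquad\mbox{as}\quad\tau\to\infty\,.
\end{equation}

We also need a perturbation of $M_0$ which grows faster. By (\ref{asy})
there is a continuous function $\theta$ on $[0,\infty)$ such that
$\theta<4M_0/M_0'$ everywhere and $\theta=2$ on some interval
$[\tau_1,\infty)$. Put $D(\tau):=\exp\int_0^\tau\theta$ and
$M_\epsilon:=M_0+\epsilon D$. Then
$$ M_\epsilon^2-\tfrac14M_\epsilon'^2=M_0^2-\tfrac14M_0'^2
+\epsilon D\big(2M_0-\tfrac12\theta M_0'\big)
+\epsilon^2D^2\big(1-\tfrac14\theta^2\big)\,. $$
The coefficient of $\epsilon$ is positive, and that of $\epsilon^2$
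vanishes outside $[0,\tau_1]$. Hence there is an $\epsilon_0>0$ such that
for $0\le\epsilon\le\epsilon_0$
\begin{equation} \label{odeps}
M_\epsilon^2-\tfrac14M_\epsilon'^2\ge a\cosh^2\tau+k^2\sinh^2\tau\,,
\qquad M_\epsilon(0)=\beta+\epsilon-\kappa\,.
\end{equation}

\medskip
\noindent{\sl Step 3: the auxiliary equation.} Let $\varphi$ be a positive
Dirichlet ground state of $\Omega$, extended by zero. It belongs to
$H^1(\R^3)$, is continuous by (H.1), and is real-analytic in $\Omega$. For
$\rho>0$ put
$$ b_\epsilon(x,\rho):=\begin{cases}
2\rho\,M_\epsilon\big(\operatorname{arsinh}(\varphi(x)/\sqrt\rho\,)\big)\,,
& x\in\Omega\,,\\ -2\kappa\rho\,, & x\notin\Omega\,.\end{cases} $$
If $\sinh\tau=\varphi/\sqrt\rho$, then $\rho\cosh^2\tau=\rho+\varphi^2$
and $\rho e^{2\tau}=(\varphi+\sqrt{\rho+\varphi^2}\,)^2$. Recall that $D$
is a multiple of $e^{2\tau}$ for large $\tau$. Together with (\ref{asy})
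this shows that $b_\epsilon$ extends to $\rho=0$, is continuous on
$\Omega\times[0,\infty)$, and satisfies
\begin{equation} \label{source}
b_\epsilon(x,0)=c\,\epsilon\,\varphi(x)^2\,.
\end{equation}
Moreover, $M_0(0)\le M_\epsilon\le C\cosh^2\tau$. For a suitable $r_0$ we
thus have
\begin{equation} \label{growth}
-C\rho\le b_\epsilon(x,\rho)\le
C\big(\one_{\{|x|<r_0\}}\,\rho+e^{-c|x|}\big)\,.
\end{equation}
The last term is written in this form for use in Section~4.

Fix $p>3$. We claim that the problem
\begin{equation} \label{pde}
-\Delta u=b_\epsilon(x,|\nabla u|)\quad\mbox{in }\R^3\,,\qquad
\nabla u(x)\to0\quad\mbox{as }|x|\to\infty\,,
\end{equation}
has a solution $u_\epsilon\in W^{2,p}_{\rm loc}(\R^3)\subset C^1(\R^3)$,
with local bounds and decay that are uniform in $\epsilon$. With the
constants of (\ref{growth}), let $P$ be the solution of
$$ P'=C\big(\one_{\{r<r_0\}}P+r^2e^{-cr}\big)\,,\qquad P(0)=0\,, $$
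and put $\bar u(x):=\int_{|x|}^\infty P(r)r^{-2}\,dr$. The function $P$ is
bounded, $\bar u$ belongs to $W^{2,\infty}(\R^3)$ and tends to zero at
infinity, and
$-\Delta\bar u=C(\one_{\{|x|<r_0\}}|\nabla\bar u|+e^{-c|x|})$.

Suppose that $u\in W^{2,p}$ solves
$-\Delta u=\mu\,b_\epsilon(x,|\nabla u|)$ in the ball $\{|x|<L\}$ with
zero boundary values, where $0\le\mu\le1$. Then
$$ -\Delta u\ge-C|\nabla u|\,,\qquad
-\Delta(u-\bar u)\le C|\nabla(u-\bar u)|\,. $$
These can be read as linear inequalities with bounded drift, so
$0\le u\le\bar u$ by the maximum principle \cite[Thm~9.1]{GT}. Since
$|\Delta u|\le C(|\nabla u|+e^{-c|x|})$, the global $L^p$ estimate
\cite[Thm~9.13]{GT} bounds $u$ in $W^{2,p}$ independently of $\mu$. The
Leray--Schauder theorem \cite[Thm~11.3]{GT}, applied in $C^1$ of the
closed ball, now gives a solution for $\mu=1$. By the interior estimate
\cite[Thm~9.11]{GT}, its $W^{2,p}$ norm on the unit ball about $x$ is at
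most $C(\bar u(x)+e^{-c|x|})$ whenever $|x|<L-2$. Letting $L\to\infty$
along a subsequence we obtain the claim.

\medskip
\noindent{\sl Step 4: a subsolution.} Let $u\in W^{2,p}_{\rm loc}$ be any
solution of (\ref{pde}) with $0\le\epsilon\le\epsilon_0$, and write
$M:=M_\epsilon$. Put
$$ \psi:=|\nabla u|^{1/2}\,,\qquad \Psi:=(\psi^2+\varphi^2)^{1/2}\,,
\qquad U:=\{x\in\R^3;\:\psi(x)>0\}\,. $$
On the open set $U$ we further define
$$ \tau:=\operatorname{arsinh}(\varphi/\psi)\,,\qquad
m:=-\frac{\Delta u}{2\psi^2}\,. $$
The functions $\psi$, $\Psi$ and $\tau$ are continuous and belong to
$H^1_{\rm loc}(U)$.

Suppose for a moment that $u$ is an arbitrary smooth function without
critical points, and consider the vector field
$$ X:=\nabla|\nabla u|-\Delta u\,\frac{\nabla u}{|\nabla u|}
=2(\psi\nabla\psi+m\nabla u)\,. $$
At a given point choose the third coordinate axis along $\nabla u$, so
that $\nabla|\nabla u|=(u_{13},u_{23},u_{33})$. The third derivatives
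cancel in the divergence of $X$, and we find
$$ |\nabla u|\operatorname{div}X
=u_{11}^2+u_{22}^2+2u_{12}^2+u_{13}^2+u_{23}^2
-\Delta u\,(\Delta u-u_{33})\,. $$
Since $u_{11}^2+u_{22}^2\ge\frac12(\Delta u-u_{33})^2$, the right-hand
side is at least $\frac12\big(|\nabla|\nabla u||^2-(\Delta u)^2\big)$. In
other words,
$\operatorname{div}(\psi\nabla\psi+m\nabla u)\ge|\nabla\psi|^2-m^2\psi^2$,
or
\begin{equation} \label{boch}
\int\big(\nabla\psi\cdot\nabla(\eta\psi)+m\nabla u\cdot\nabla\eta
-\eta\,m^2\psi^2\big)\,dx\le0
\end{equation}
for $\eta\ge0$. Only derivatives of $u$ up to the second order occur here.
By mollification, (\ref{boch}) therefore holds for our solution $u$ and
every continuous $\eta\ge0$ in $H^1$ with compact support in $U$.

By (\ref{pde}) we have $m=M(\tau)$ in $\Omega$ and $m=-\kappa$ outside.
Since $\tau=0$ outside $\Omega$, this can be written as
$m=M(\tau)-M(0)-\kappa+(\beta+\epsilon)\one_\Omega$. Let $\nu$ be the
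outer normal of $\Omega$. Integration by parts gives
\begin{align*}
\int m\nabla u\cdot\nabla\eta
&=2\int\eta\,m^2\psi^2-\int_\Omega\eta\,M'(\tau)\nabla\tau\cdot\nabla u
+(\beta+\epsilon)\int_\Sigma\eta\,\nu\cdot\nabla u\\
&\ge2\int\eta\,m^2\psi^2-\int_\Omega\eta\,|M'(\tau)|\,|\nabla\tau|\,\psi^2
-(\beta+\epsilon)\int_\Sigma\eta\,\psi^2\,.
\end{align*}
We insert this into (\ref{boch}) and add the identity
$\int\nabla\varphi\cdot\nabla(\eta\varphi)-k^2\int\eta\varphi^2=0$, which
holds because $\eta\varphi\in H_0^1(\Omega)$. From
$\varphi=\psi\sinh\tau$ and $\Psi=\psi\cosh\tau$ we get
$$ \psi\nabla\psi+\varphi\nabla\varphi=\Psi\nabla\Psi\,,\qquad
|\nabla\psi|^2+|\nabla\varphi|^2=|\nabla\Psi|^2+\psi^2|\nabla\tau|^2\,. $$
Completing the square in $|\nabla\tau|$ we arrive at
\begin{multline} \label{key}
\int\nabla\Psi\cdot\nabla(\eta\Psi)
+\int_\Omega\eta\,\Big(\psi^2\big(M^2-\tfrac14M'^2\big)-k^2\varphi^2+J\Big)
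\\ +\kappa^2\int_{\R^3\setminus\Omega}\eta\Psi^2
\le(\beta+\epsilon)\int_\Sigma\eta\Psi^2\,,
\end{multline}
where
$$ J:=\psi^2\big(|\nabla\tau|-\tfrac12|M'(\tau)|\big)^2\ge0\,. $$
By (\ref{odeps}), $\psi^2(M^2-\frac14M'^2)-k^2\varphi^2\ge a\Psi^2$. Since
$a=\kappa^2-V$ and $\eta\Psi$ is an arbitrary nonnegative test function,
we have proved that
\begin{equation} \label{sub}
-\Delta\Psi+\kappa^2\Psi+\one_\Omega\,J/\Psi\le V\one_\Omega\Psi
+(\beta+\epsilon)\Psi\,\delta_\Sigma\qquad\mbox{in }U\,.
\end{equation}

\medskip
\noindent{\sl Step 5: comparison with $h$.} The purpose of the
perturbation is to keep the critical points of $u$ out of the argument.
For $\epsilon>0$ we have the following property.
\begin{description}
\item{(T)} If $x_0\in\Omega$ and a $C^1$ function $\chi$ satisfies
$\Psi\le\chi$ near $x_0$ with equality at $x_0$, then $x_0\in U$.
\end{description}
Indeed, suppose that $\nabla u(x_0)=0$. The $C^1$ function
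$\chi^2-\varphi^2\ge|\nabla u|$ then attains its minimum value zero at
$x_0$, so $|\nabla u(x)|=o(|x-x_0|)$. The flux of $\nabla u$ through the
sphere of radius $r$ about $x_0$ is thus $o(r^3)$. On the other hand,
$-\Delta u$ is continuous near $x_0$ and positive at $x_0$ by
(\ref{source}), which is a contradiction.

Let $\Psi_\epsilon$ correspond to $u_\epsilon$, $\epsilon>0$, and let
$\gamma_\epsilon$ be the maximum of $\Psi_\epsilon/h$ over
$\overline\Omega$. We claim that it is attained on $\Sigma$. Otherwise the
zeros of $z:=\gamma_\epsilon h-\Psi_\epsilon\ge0$ in $\overline\Omega$
form a nonempty compact subset of $\Omega$. By (T) they lie in $U$, and
near them $-\Delta z+\kappa^2z\ge Vz\ge0$ by (\ref{h}) and (\ref{sub}). By
the strong minimum principle this compact set is open, which is
impossible.

Now let $\epsilon\to0$ along a sequence such that $u_\epsilon$ converges
in $C^1_{\rm loc}$ and weakly in $W^{2,p}_{\rm loc}$. The limit solves
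(\ref{pde}) with $\epsilon=0$, and from now on $\Psi$, $U$, $\tau$ and $J$
refer to it. Since $\Psi_\epsilon\to\Psi$ locally uniformly, the maximum
$\gamma$ of $\Psi/h$ over $\overline\Omega$ is attained at a point
$x_0\in\Sigma$. We have $\gamma>0$ because $\Psi\ge\varphi$. As
$\varphi(x_0)=0$, it follows that $x_0\in U$.

The function $z:=\gamma h-\Psi$ is nonnegative in $\overline\Omega$ and
tends to zero at infinity. The set $\{z<0\}$ lies outside
$\overline\Omega$, where $\Psi=\psi$, and hence it is contained in $U$. On
this set $-\Delta z\ge-\kappa^2z\ge0$. If it were nonempty, the points
where $z$ is minimal would form a nonempty set which is both compact and
open. Thus $z\ge0$ in $\R^3$. By (\ref{h}) and (\ref{sub}),
$$ -\Delta z+\kappa^2z\ge V\one_\Omega z+\beta z\,\delta_\Sigma
+\one_\Omega\big(\gamma th+J/\Psi\big)\ge0\qquad\mbox{in }U\,. $$
Since $z(x_0)=0$, the function $z$ vanishes in a ball $N\subset U$ about
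$x_0$. The last inequality then shows that
\begin{equation} \label{equal}
t=0\,,\qquad\mbox{and}\qquad \Psi=\gamma h\,,\quad J=0\quad
\mbox{in }N\cap\Omega\,.
\end{equation}

\medskip
\noindent{\sl Step 6: the domain is a ball.} The function
$f:=\varphi/(\gamma h)$ is real-analytic in $\Omega$, satisfies $0<f\le1$
there, and tends to zero at $\Sigma$. We can write $s(r)/y(r)=F(r^2)$,
where $F$ is real-analytic on $[0,R^2]$ and has a negative derivative
there, with $F'(0)=-\Lambda/6$. Hence $\zeta:=F^{-1}(f)$ is real-analytic
in $\Omega$, takes values in $[0,R^2)$, and tends to $R^2$ at $\Sigma$.

In $N\cap\Omega$ we have $\tanh\tau=\varphi/\Psi=f$, that is,
$\tau=\tau_0(\sqrt\zeta\,)$. By (\ref{equal}) and (\ref{ode}) we also have
$|\nabla\tau|=\frac12M_0'(\tau)=|\tau_0'(\sqrt\zeta\,)|$ there. Thus
$|\nabla\sqrt\zeta\,|=1$ in $N\cap\Omega$, and by analyticity
\begin{equation} \label{eik}
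|\nabla\zeta|^2=4\zeta\qquad\mbox{in }\Omega\,.
\end{equation}

Place the origin at a minimum point of $\zeta$. Then $\nabla\zeta(0)=0$,
so $\zeta(0)=0$ and $f(0)=1$. The quadratic terms of (\ref{eik}) show that
the Hessian $A$ of $\zeta$ at the origin satisfies $A^2=2A$. As $t=0$, we
have $\operatorname{div}(h^2\nabla f)=-\Lambda h^2f$. This gives
$\Delta f(0)=-\Lambda$ and hence $\operatorname{tr}A=6$, so $A$ is twice
the identity.

Suppose that $\zeta-|x|^2$ has a nonzero Taylor series, and let $\zeta_j$
be its lowest homogeneous term, of degree $j\ge3$. The terms of degree $j$
in (\ref{eik}) give $4j\zeta_j=4\zeta_j$, a contradiction. Therefore
$\zeta=|x|^2$ throughout $\Omega$. Consequently $\Omega$ lies in the ball
$\{|x|<R\}$ and its boundary lies on the sphere $\{|x|=R\}$, so $\Omega$
is this ball. \QED


\section{Wells of an arbitrary profile}

When the $\delta$-interaction is absent, the well need not have a sharp
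boundary, and the hard wall can be replaced by any finite depth. We make
the following assumption.
\begin{description}
\item{(H.4)} The function $w:\R^3\to[0,1]$ is measurable, compactly
supported, and not zero almost everywhere.
\end{description}
Let $e(V)$ be the bottom of the spectrum of $-\Delta-Vw$ in $L^2(\R^3)$,
and let $V^*>0$ be the largest $V$ with $e(V)=0$. For $V\ge V^*$ we have
$-V<e(V)\le0$, and we put
$$ R(V):=\frac{\pi-\arcsin\sqrt{1+e(V)/V}}{\sqrt{V+e(V)}}\,. $$
This is the radius of the spherical square well of depth $V$ with
ground-state energy $e(V)$; for $V=V^*$ it is the critical radius
$\pi/(2\sqrt V)$. In particular, $R(V)$ is constant if $w$ is the
characteristic function of a ball.

\begin{theorem} \label{well}
Under the hypothesis (H.4) the function $V\mapsto R(V)$ is non-increasing
on $[V^*,\infty)$.
\end{theorem}
{\sl Proof.} Suppose that $V^*\le V<V_1$ and $R(V)<R:=R(V_1)$. Let
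$-\kappa^2$ and $-\kappa_1^2$ be the ground-state energies of the
spherical square wells of radius $R$ with depths $V$ and $V_1$. Since
$R>R(V)\ge\pi/(2\sqrt V)$, we have $\kappa>0$ and
$e(V)>-\kappa^2>-\kappa_1^2=e(V_1)$. By continuity, $e(V')=-\kappa^2$ for
some $V'\in(V,V_1)$. Let $h$ and $\varphi$ be positive ground states of
$-\Delta-V'w$ and $-\Delta-V_1w$, respectively. Both are of class $C^1$
and decay exponentially.

We repeat Step~2 on the whole half-line. Let $y(r)/r$ and $s(r)/r$ be the
ground states of the two spherical wells, normalized by $y'(0)=s'(0)=1$.
Then $y''=ay$ and $s''=a_1s$, where now
$$ a:=\kappa^2-V\one_{\{r<R\}}\,,\qquad
a_1:=\kappa_1^2-V_1\one_{\{r<R\}}\,. $$
The expressions $y'^2-ay^2$ and $s'^2-a_1s^2$ both equal one for $r<R$ and
zero for $r>R$. In particular, $Vy(R)^2=V_1s(R)^2=1$. For $r\ge R$ we have
$\omega=(\kappa_1-\kappa)sy>0$. On $(0,R)$ we have $\omega'=(a-a_1)sy$
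with $\omega(0)=0<\omega(R)$, so $a>a_1$ and $\omega>0$ there as well.

Thus $\tau_0$ maps $(0,\infty)$ onto itself, and (\ref{M0}) defines an
increasing $C^1$ function $M_0$ on $[0,\infty)$. It equals
$-\kappa+(\kappa_1-\kappa)\sinh^2\tau$ for $\tau\le\tau_0(R)$, and it obeys
(\ref{asy}) with $\Lambda$ the value of $a-a_1$ on $(0,R)$. The function
$G(\tau):=V_1\sinh^2\tau-V\cosh^2\tau$ is increasing and vanishes at
$\tau_0(R)$. The computation leading to (\ref{ode}) therefore gives
$$ M_0^2-\tfrac14M_0'^2=\kappa^2\cosh^2\tau-\kappa_1^2\sinh^2\tau
+\max\{G(\tau),0\}\,. $$

Fix $V''\in(V,V')$, and choose $\tau_1>\tau_0(R)$ such that $2M_0>M_0'$ on
$[\tau_1,\infty)$. Let $D\ge0$ be a $C^1$ function which vanishes on
$[0,\tau_1]$ and equals $e^{2\tau}$ on $[\tau_1+1,\infty)$. Put
$M:=M_0+\epsilon D$. We claim that for small $\epsilon>0$
\begin{equation} \label{odew}
M^2-\tfrac14M'^2\ge(\kappa^2-V''\xi)\cosh^2\tau
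-(\kappa_1^2-V_1\xi)\sinh^2\tau
\end{equation}
for all $\tau\ge0$ and $\xi\in[0,1]$. For $\epsilon=0$ the difference of
the two sides equals
$$ \max\{G,0\}-\xi G+\xi(V''-V)\cosh^2\tau\,. $$
This is nonnegative, and on $[\tau_1,\tau_1+1]$ it is bounded below by a
positive constant. The perturbation changes the left-hand side of
(\ref{odew}) by $O(\epsilon)$ on that interval and does not decrease it
elsewhere, which proves the claim. We fix such an $\epsilon$.

Define $b(x,\rho):=2\rho M(\operatorname{arsinh}(\varphi(x)/\sqrt\rho\,))$
for all $x\in\R^3$. This function extends continuously to $\rho=0$ and
satisfies (\ref{source}). Since $-\kappa\le M\le C\sinh^2\tau$, we have
$-2\kappa\rho\le b\le C\varphi^2$, so (\ref{growth}) holds as well. Step~3
thus yields a solution $u$ of (\ref{pde}), and we define $\Psi$ and $U$ as
before. Step~4 applies with $\R^3$ in place of $\Omega$: the last two
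integrals in (\ref{key}) disappear, and $k^2$ is replaced by
$V_1w-\kappa_1^2$. Using (\ref{odew}) with $\xi=w(x)$ we obtain
$$ -\Delta\Psi+\kappa^2\Psi\le V''w\Psi\qquad\mbox{in }U\,. $$
Property (T) now holds at every point of $\R^3$, with the same proof.

Let $K$ be a closed ball containing the support of $w$. Put
$\gamma:=\max_K\Psi/h$ and $z:=\gamma h-\Psi$. Then $z\ge0$ on $K$, and
$z$ tends to zero at infinity. Suppose that $\min z=-d<0$. Every minimum
point lies outside $K$, and it belongs to $U$ by (T) with
$\chi=\gamma h+d$. Near such a point $-\Delta z\ge-\kappa^2z\ge0$. The set
of minimum points would then be compact and open, which is impossible.

Hence $z\ge0$ in $\R^3$. The zero set of $z$ is nonempty and closed, and
by (T) it lies in $U$, where
$$ -\Delta z+\kappa^2z\ge w\,(V'\gamma h-V''\Psi)\ge(V'-V'')\,w\Psi\ge0\,. $$
By the strong minimum principle this set is open, so $z\equiv0$ and
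$U=\R^3$. The last inequality now forces $w=0$ almost everywhere, contrary
to (H.4). \QED
\vspace{1em}

Theorem~\ref{well} also controls the ground state itself. Fix $V>V^*$,
write $e(V)=-\kappa^2$, and let $\varphi$ be the normalized ground state.
Let $e_B(\cdot)$ be the ground-state energy of the spherical square well
of the fixed radius $R(V)$, as a function of its depth. By the theorem
$e\le e_B$ to the left of $V$, with equality at $V$, and so
$e'(V)\ge e_B'(V)$. The Feynman--Hellmann formula and the explicit ground
state of the spherical well turn this into
$$ \int_{\R^3}(1-w)\,\varphi^2\,dx\;\ge\;
\frac{V-\kappa^2}{V\big(1+\kappa R(V)\big)}\,. $$
For $w=\one_\Omega$ the left-hand side is the probability of finding the
particle outside the well. Among all square wells with a given depth and
binding energy, the ball therefore leaks least.

Several questions remain. Our proofs use the dimension three both in
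(\ref{boch}) and in (\ref{ode}), and we do not know whether the two
theorems have sharp analogues in $\R^n$ for $n\ge4$. One would also like
to have a quantitative form of Theorem~\ref{main}, which could be set
against the eigenvalue shift of \cite{EY} to decide how large a puncture
the inequality tolerates. Finally, one may ask whether for $V=0$ the
radius $\pi/\sqrt{\lambda(\Omega)}$ can be replaced by
$3|\Omega|/|\Sigma|$.


\end{document}
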